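\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\Hab}{H_\alpha^\beta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A short proof of the characterization of optimal Orlicz domains\\ for Marcinkiewicz targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Musil decides when there is a largest Orlicz space that a weighted
Hardy operator maps into a given Marcinkiewicz endpoint space, and hence when the
corresponding Sobolev embedding has an optimal Orlicz domain. We give a short
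proof of the whole theorem from textbook properties of function spaces. The
operator is replaced by a one-parameter family of truncated powers, and an Orlicz
domain which is not optimal is enlarged by adding one explicit series to its
complementary Young function. No $\Delta_2$ condition is needed.
\end{abstract}

\begin{keyword}
Optimal Orlicz domain \sep Marcinkiewicz space \sep Hardy operator \sep Sobolev embedding
\MSC[2020] 46E30 \sep 46E35 \sep 47G10
\end{keyword}

\end{frontmatter}

\section{Introduction and main results}

Let $\Omega$ be a bounded domain in $\R^n$ and let $Y(\Omega)$ be a
rearrangement-invariant (r.i.)\ space. We are concerned with the Orlicz spaces
$L^A(\Omega)$ for which
\[
  W^mL^A(\Omega)\embed Y(\Omega),
\]
and with the question whether one of them contains all the others.

The answer depends on the target. Take $m=1$ and a Lipschitz domain. If
$Y=L^{np/(n-p)}$ with $1<p<n$, then $L^p$ is the largest such space
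\cite{Mus}. If $Y=L^\infty$ or $Y=\exp L^{n/(n-1)}$, there is none. This was
shown by A.~Cianchi and L.~Pick \cite{CP} for the first target, and by R.~Kerman
and L.~Pick (see \cite{Pick}) for the second.

Reduction principles such as those in \cite{KP,CPS} turn the problem into one
about the operator
\[
  \Hab f(t)=\int_{t^\beta}^1 f(s)\,s^{\alpha-1}\dd s,\quad t\in(0,1).
\]
V.~Musil solved it for all Marcinkiewicz endpoint targets. The following is his
main result \cite[Theorem~A]{Mus}, except that he includes (vi) only when
$\widetilde B$ satisfies the $\Delta_2$ condition. From now on, spaces are taken
over $(0,1)$ unless another set is indicated.

\begin{theoremA}
Assume that $0<\alpha<1$, $\beta>0$ and $\alpha+1/\beta\ge1$. Let $M$ be a
Marcinkiewicz endpoint space whose fundamental function $\varphi$ obeys
\begin{equation}\label{eq:hyp}
  \sup_{0<t<1}\varphi(t^{1/\beta})\,t^{\alpha-1}=\infty.
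\end{equation}
Write $X$ for the largest r.i.\ space with $\Hab\colon X\to M$, and let $B$ be a
Young function such that $L^B$ and $X$ have equivalent fundamental functions.
Then any one of the following conditions implies all the others.
\begin{enumerate}[(i)]
\item Among the Orlicz spaces $L^A$ with $\Hab\colon L^A\to M$ there is a largest one.
\item $\Hab\colon L^B\to M$.
\item $L^B\subseteq X$.
\item The operator $S_\alpha f(t)=t^{\alpha-1}\sup_{0<s<t}s^{1-\alpha}f^*(s)$ is
bounded on $L^{\widetilde B}$.
\item For some $K\ge1$,
\[
  \int_1^t\frac{\widetilde B(s)}{s^{1/(1-\alpha)+1}}\dd s
  \lesssim\frac{\widetilde B(Kt)}{t^{1/(1-\alpha)}},\quad t\in(2,\infty).
\]
\item For some $K\ge1$,
\[
  \limsup_{t\to\infty}\frac{\widetilde B(t)}{\widetilde B(Kt)}<K^{1/(\alpha-1)}.
\]
\end{enumerate}
When they hold, the largest space in {\rm(i)} is $L^B$.
\end{theoremA}

The proof in \cite{Mus} first estimates the fundamental function of $X$ and
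derives a reduction theorem for Orlicz domains. It then modifies Young functions
on a rapidly growing sequence of intervals. The case $M=L^\infty$ is referred to
a different construction in \cite{CP}, and the equivalence of (iv) and (v) is
taken from \cite{KPP}.

Two later papers bear on this argument. Cianchi and Musil \cite{CM} treated
Orlicz targets, and their analysis of Boyd indices relates conditions of the types
(v) and (vi) without the $\Delta_2$ condition. Musil, Pick and J.~Tak\'a\v c
\cite{MPT} proved the \emph{principal alternative}, which gives
(i)$\Leftrightarrow$(iii) for an arbitrary r.i.\ space $X$. They obtain it by
representing Lorentz endpoint spaces as unions of Orlicz spaces, with the help of
a new Young-type inequality. The shortest route to Theorem~A that we know from the
literature combines \cite{MPT} and \cite{CM} with \cite{KPP} and with Theorems~B
and~C of \cite{Mus}.

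The proof below uses none of these results. It rests on two statements with short
direct proofs. To formulate the first, put
\[
  \gamma=1-\alpha,\qquad
  k_a(s)=\min\{1,(a/s)^\gamma\},\qquad
  \psi(a)=\sup_{a\le b<1}\varphi(b^{1/\beta})\,b^{-\gamma},\qquad a,s\in(0,1).
\]

\begin{theoremB}
For $\alpha$, $\beta$ and $M$ as in Theorem~A, the largest r.i.\ space $X$ with
$\Hab\colon X\to M$ exists and is given by the norm
\begin{equation}\label{eq:norm}
  \|f\|_X=\sup_{0<a<1}\psi(a)\int_0^1f^*(s)\,k_a(s)\dd s.
\end{equation}
Its fundamental function satisfies $t\psi(t)\le\varphi_X(t)\le t\psi(t)/\alpha$
for $t\in(0,1)$.
\end{theoremB}

The point of \eqref{eq:norm} is that $k_a=S_\alpha\chi_{(0,a)}$. Condition (iii)
turns out to say precisely that $S_\alpha$ is bounded on characteristic functions
in $L^{\widetilde B}$. This lets us run the single cycle
(iii)$\Rightarrow$(v)$\Rightarrow$(vi)$\Rightarrow$(iv)$\Rightarrow$(iii), each
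step of which takes a few lines. Condition (i) is handled by the second statement.

\begin{theoremC}
Let $X$ be any r.i.\ space with $\varphi_X(t)/t\to\infty$ as $t\to0^+$, and let
$L^A\subseteq X$. If $\varphi_{L^A}/\varphi_X$ is unbounded on $(0,1)$, then
$L^A\subsetneq L^{A_1}\subseteq X$ for some Young function $A_1$.
\end{theoremC}

Theorem~C is a form of the domain half of the principal alternative
\cite[Theorem~A]{MPT}, so we claim only its proof. That proof borrows the series
of piecewise linear convex functions commonly used for de la Vall\'ee Poussin's
criterion of uniform integrability (for the criterion, see \cite[Chapter~II]{DM}).
The estimate of $\varphi_X$ in Theorem~B is \cite[Theorem~C]{Mus}. The Fubini
computation in its proof, and Orlicz norms of truncated powers, also occur in
\cite{Mus}. The use of dilations in (vi)$\Rightarrow$(iv) is in the spirit of
D.\,W.~Boyd \cite{Boyd}.

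Section~\ref{sec:fs} lists the standard facts that we use. Theorems~B and~C are
proved in Section~\ref{sec:BC}, and Theorem~A in Section~\ref{sec:A}. In
Section~\ref{sec:app} we recover the reduction theorem of \cite{Mus} and return to
Sobolev embeddings.

\section{Function spaces}\label{sec:fs}

We write $U\lesssim V$ if $U\le CV$ with a constant $C$ independent of the
variables in question, and $U\simeq V$ if $U\lesssim V\lesssim U$. The notation
$T\colon Z\to Y$ means that $\|Tf\|_Y\lesssim\|f\|_Z$ for $f\in Z$, and
$u_+=\max\{u,0\}$. Everything in this section can be found in
\cite[Chapters~1, 2 and~4]{BS} or \cite{PKJF}.

\subsection{Rearrangement-invariant spaces}

An r.i.\ space is a rearrangement-invariant Banach function space in the sense of
\cite{BS}. In particular, $0\le f_n\uparrow f$ implies
$\|f_n\|\uparrow\|f\|$ (the Fatou property). The nonincreasing rearrangement of
$f$ is denoted by $f^*$, and $f^{**}(t)=\frac1t\int_0^tf^*$. The
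Hardy--Littlewood inequality reads $\int_0^1|fg|\le\int_0^1f^*g^*$.

The associate space $Z'$ of an r.i.\ space $Z$ has the norm
\begin{equation}\label{eq:assoc}
  \|g\|_{Z'}=\sup_{\|f\|_Z\le1}\int_0^1f^*(s)\,g^*(s)\dd s,
\end{equation}
and $Z''=Z$. An inclusion $Z\subseteq Y$ between r.i.\ spaces is always
continuous, and it is equivalent to $Y'\subseteq Z'$.

The fundamental function $\varphi_Z(t)=\|\chi_{(0,t)}\|_Z$ is quasiconcave: it is
positive and nondecreasing, and $\varphi_Z(t)/t$ is nonincreasing. For a
quasiconcave $\varphi$, the Marcinkiewicz endpoint space with fundamental function
$\varphi$ is defined by
\[
  \|f\|_M=\sup_{0<t<1}\varphi(t)\,f^{**}(t).
\]
If $k$ is positive, bounded and nonincreasing, then $f\mapsto\int_0^1f^*k$ is an
r.i.\ norm, namely a Lorentz endpoint norm.

\subsection{Orlicz spaces}

As in \cite{Mus}, a Young function is a convex function
$A\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and for which
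$A(u)/u$ tends to $0$ at $0$ and to $\infty$ at $\infty$. The Orlicz space $L^A$
consists of those $f$ for which $\int_0^1A(|f|/\lambda)<\infty$ with some
$\lambda>0$. We use the Luxemburg norm, so that $\|f\|_{L^A}\le1$ if and only if
$\int_0^1A(|f|)\le1$. By convexity, $\int_0^1A(|f|)\le C$ with $C\ge1$ implies
$\|f\|_{L^A}\le C$.

The complementary function $\widetilde A(u)=\sup_{v>0}(uv-A(v))$ is a Young
function whose own complementary function is $A$. One has
$(L^A)'=L^{\widetilde A}$ with equivalent norms, and
\begin{equation}\label{eq:fund}
  \tfrac12\,t\,\widetilde A^{-1}(1/t)\le\varphi_{L^A}(t)=\frac1{A^{-1}(1/t)}
  \le t\,\widetilde A^{-1}(1/t),\quad t\in(0,1).
\end{equation}
Finally, $L^{A_1}\subseteq L^{A_2}$ if and only if $A_2(u)\le A_1(cu)$ for some
$c>0$ and all large $u$. In terms of fundamental functions,
\begin{equation}\label{eq:incl}
  L^{A_1}\subseteq L^{A_2}\quad\text{if and only if}\quad
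  \varphi_{L^{A_2}}\lesssim\varphi_{L^{A_1}}.
\end{equation}

\section{Proofs of Theorems~B and C}\label{sec:BC}

\begin{proof}[Proof of Theorem~B]
The function $\psi$ is nonincreasing. Since $\varphi$ is nondecreasing,
$a^\gamma\psi(a)=\sup_{0<b<1}\varphi(b^{1/\beta})\,k_a(b)$, and therefore
\begin{equation}\label{eq:mono}
  a^\gamma\psi(a)\ \text{is nondecreasing and bounded on }(0,1).
\end{equation}
These two monotonicity properties give $\psi(a)k_a\le\psi$ and
$\int_0^t\psi\le t^\gamma\psi(t)\int_0^ts^{-\gamma}\dd s=t\psi(t)/\alpha$.
Define $X$ by \eqref{eq:norm}. Its norm is a supremum of r.i.\ norms and is finite
on constants, so $X$ is an r.i.\ space. Moreover,
\[
  t\psi(t)=\psi(t)\int_0^tk_t\le\varphi_X(t)\le\int_0^t\psi\le t\psi(t)/\alpha .
\]
As $k_a$ is nondecreasing in $a$, we may also write
\begin{equation}\label{eq:norm2}
  \|f\|_X=\sup_{0<a<1}\varphi(a^{1/\beta})\,a^{-\gamma}\int_0^1f^*k_a,
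  \qquad\text{where}\quad a^{-\gamma}k_a(s)=\max\{s,a\}^{-\gamma}.
\end{equation}

We show that $\Hab\colon X\to M$. It suffices to consider $f\ge0$, in which case
$\Hab f$ is nonincreasing. By Fubini's theorem, the assumption $1/\beta\ge\gamma$
and the Hardy--Littlewood inequality,
\[
  (\Hab f)^{**}(a^{1/\beta})
  =\int_0^1f(s)\,s^{-\gamma}\min\{1,(s/a)^{1/\beta}\}\dd s
  \le a^{-\gamma}\int_0^1fk_a\le a^{-\gamma}\int_0^1f^*k_a .
\]
Hence $\|\Hab f\|_M\le\|f\|_X$.

Now let $Z$ be any r.i.\ space with $\Hab\colon Z\to M$. Given $f\in Z$ and
$a\in(0,1)$, put $g(s)=f^*(2s-a)$ for $a/2<s<(1+a)/2$, and $g(s)=0$ otherwise.
Then $g^*\le f^*$. On the interval $(0,(a/2)^{1/\beta})$, the function $\Hab g$
has the constant value
\[
  \frac12\int_0^1f^*(s)\Bigl(\frac{s+a}2\Bigr)^{-\gamma}\dd s
  \ge\frac12\,a^{-\gamma}\int_0^1f^*k_a .
\]
Since $\varphi((a/2)^{1/\beta})\ge2^{-1/\beta}\varphi(a^{1/\beta})$ by
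quasiconcavity, it follows that
\[
  \varphi(a^{1/\beta})\,a^{-\gamma}\int_0^1f^*k_a
  \le2^{1+1/\beta}\|\Hab g\|_M\lesssim\|g\|_Z\le\|f\|_Z .
\]
By \eqref{eq:norm2}, $Z\subseteq X$.
\end{proof}

\begin{remark}\label{rem:B}
Condition \eqref{eq:hyp} says that $\psi(t)\to\infty$ as $t\to0^+$, so Theorem~C
applies to the space $X$ of Theorem~A. The same condition guarantees that the
Young function $B$ exists. Indeed, $\psi$ is continuous by its two monotonicity
properties, and $t\psi(t)$ increases strictly from $0$. Put $w(u)=\psi(t)$ for
$u=1/(t\psi(t))$, $0<t\le1/2$, and extend $w$ linearly down to $w(0)=0$. Then
$B(u)=\int_0^uw$ is a Young function, and $B(u)\le uw(u)=1/t\le B(2u)$ for $u$
and $t$ as above. Thus $\varphi_{L^B}(t)\simeq t\psi(t)$.
\end{remark}

\begin{proof}[Proof of Theorem~C]
For $t\in(0,1)$, consider the convex function
\[
  h_t(u)=\Bigl(\frac u{\varphi_X(t)}-\frac1t\Bigr)_+,\quad u\ge0.
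\]
If $\|g\|_{X'}\le1$, then $tg^*(t)\le\int_0^tg^*\le\varphi_X(t)$ by
\eqref{eq:assoc}. So $h_t(g^*)$ vanishes on $(t,1)$, and
\begin{equation}\label{eq:hinge}
  \int_0^1h_t(|g|)=\int_0^th_t(g^*)\le\frac1{\varphi_X(t)}\int_0^tg^*\le1.
\end{equation}
Choose $t_j\in(0,1)$ with $\varphi_{L^A}(t_j)\ge4^j\varphi_X(t_j)$, and set
\[
  E=\widetilde A+\sum_{j=1}^\infty2^{-j}h_{t_j},\qquad A_1=\widetilde E.
\]
Necessarily $t_j\to0$, whence $\varphi_X(t_j)/t_j\to\infty$. The series is
therefore locally finite and vanishes near $0$, so $E$ is a Young function.

From $X'\subseteq L^{\widetilde A}$ and \eqref{eq:hinge} we get
$X'\subseteq L^E\subseteq L^{\widetilde A}$. Passing to associate spaces gives
$L^A\subseteq L^{A_1}\subseteq X$. At the point $u=2^{j+1}\varphi_X(t_j)/t_j$, the
$j$-th term of the series is already at least $1/t_j$. Hence, by \eqref{eq:fund},
\[
  \varphi_{L^{A_1}}(t_j)\le t_j\,E^{-1}(1/t_j)\le2^{j+1}\varphi_X(t_j)
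  \le2^{1-j}\varphi_{L^A}(t_j),
\]
and $L^{A_1}\ne L^A$ by \eqref{eq:incl}.
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

Write $D=\widetilde B$ and $q=1/\gamma=1/(1-\alpha)$. By \eqref{eq:fund} and
Theorem~B,
\begin{equation}\label{eq:D}
  D^{-1}(1/a)\simeq\psi(a),\quad a\in(0,1).
\end{equation}
The inclusion $L^A\subseteq X$ means that the norm \eqref{eq:norm} is bounded on
the unit ball of $L^A$. Interchanging the two suprema and using \eqref{eq:assoc}
and \eqref{eq:D}, we see that
\begin{equation}\label{eq:test}
  L^A\subseteq X\quad\text{if and only if}\quad
  \|k_a\|_{L^{\widetilde A}}\lesssim\frac1{D^{-1}(1/a)}=\|\chi_{(0,a)}\|_{L^D},
  \quad a\in(0,1).
\end{equation}

\begin{proof}[Proof of Theorem~A]
By the definition of $X$, the relation $\Hab\colon L^A\to M$ is the same as
$L^A\subseteq X$. In particular, (ii)$\Leftrightarrow$(iii).

\smallskip
(i)$\Leftrightarrow$(iii). If $L^A$ is the largest Orlicz space in $X$, then
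Theorem~C forces $\varphi_{L^A}\lesssim\varphi_X\simeq\varphi_{L^B}$. So
$L^B\subseteq L^A\subseteq X$ by \eqref{eq:incl}. Conversely, every
$L^A\subseteq X$ satisfies $\varphi_{L^B}\simeq\varphi_X\lesssim\varphi_{L^A}$,
that is, $L^A\subseteq L^B$. Hence, under (iii), $L^B$ is the largest Orlicz space
in $X$.

\smallskip
(iii)$\Rightarrow$(v). By \eqref{eq:test}, \eqref{eq:D} and \eqref{eq:mono}, there
is $K\ge1$ such that $D(K)>1$ and
\[
  D^{-1}(1/a)\,\|k_a\|_{L^D}\le K,\qquad D^{-1}(1/a)\,a^\gamma\le K,
  \qquad a\in(0,1).
\]
Given $t>2$, take $a=1/D(Kt)$. The two inequalities become $\|tk_a\|_{L^D}\le1$
and $ta^\gamma\le1$. The substitution $u=t(a/s)^\gamma$ now yields
\begin{equation}\label{eq:subst}
  1\ge\int_a^1D\bigl(tk_a(s)\bigr)\dd s
  =qat^q\int_{ta^\gamma}^t\frac{D(u)}{u^{q+1}}\dd u
  \ge\frac{qt^q}{D(Kt)}\int_1^t\frac{D(u)}{u^{q+1}}\dd u,
\end{equation}
which is (v).

\smallskip
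(v)$\Rightarrow$(vi). Let $G(t)=D(t)/t^q$. For large $t$ and $a=1/D(t)$, we have
$G(t)^{-\gamma}=a^\gamma D^{-1}(1/a)\simeq a^\gamma\psi(a)$. So \eqref{eq:mono}
shows that $G(t)\lesssim G(s)$ whenever $t$ is large and $s\ge t$. Together with
(v), this gives
\[
  G(t)\log N\lesssim\int_t^{Nt}G(s)\,\frac{\mathrm ds}s\lesssim G(KNt)
\]
for large $t$ and all $N>1$, with constants independent of $t$ and $N$. Fix $N$ so
large that $G(t)\le\frac12G(KNt)$ for all large $t$. Then
$D(t)/D(KNt)\le\frac12(KN)^{-q}$, so (vi) holds with the constant $KN$.

\smallskip
(vi)$\Rightarrow$(iv). Put $R=K^q$. There are $\theta\in(0,1)$ and $T>0$ such that
$D(u)\le(\theta/R)D(Ku)$ for $u\ge T$. The nondecreasing function
$F=D\chi_{[T,\infty)}$ then satisfies $F(u/K)\le(\theta/R)F(u)$ for all $u\ge0$.
Splitting the supremum in the definition of $S_\alpha f(t)$ at $s=t/R$, we find
\[
  S_\alpha f(t)\le\max\bigl\{f^*(t/R),\,K^{-1}S_\alpha f(t/R)\bigr\}.
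\]
Apply $F$ and integrate over $(0,1)$ to obtain
\[
  \int_0^1F(S_\alpha f)\le R\int_0^1F(f^*)+\theta\int_0^1F(S_\alpha f).
\]
If $f$ is bounded, then so is $S_\alpha f$, and the last term can be absorbed into
the left-hand side. Since $F\le D\le F+D(T)$, every bounded $f$ with
$\|f\|_{L^D}\le1$ satisfies
\[
  \int_0^1D(S_\alpha f)\le C:=D(T)+\frac R{1-\theta},
\]
and so $\|S_\alpha f\|_{L^D}\le C$. For unbounded $f$ the same bound follows from
the Fatou property, because $S_\alpha(\min\{|f|,j\})\uparrow S_\alpha f$ as
$j\to\infty$.

\smallskip
(iv)$\Rightarrow$(iii). Since $S_\alpha\chi_{(0,a)}=k_a$, this is immediate from
\eqref{eq:test} with $A=B$.
\end{proof}

\begin{remark}
If the conditions fail, then no Orlicz domain is even maximal. Indeed, if
$L^A\subseteq X$ and $L^B\not\subseteq X$, then $\varphi_{L^A}/\varphi_X$ is
unbounded by \eqref{eq:incl}, and Theorem~C provides a strictly larger domain. The
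target $M=L^\infty$ needs no separate treatment.
\end{remark}

\section{Examples and applications}\label{sec:app}

\subsection{Arbitrary Orlicz domains}

The reduction theorem \cite[Theorem~B]{Mus} was not needed above, but it follows
from the same computation. We keep the notation of Section~\ref{sec:A}.

\begin{proposition}
Under the assumptions of Theorem~A, a Young function $A$ satisfies
$\Hab\colon L^A\to M$ if and only if, for some $K\ge1$,
\begin{equation}\label{eq:red}
  \int_1^t\frac{\widetilde A(u)}{u^{q+1}}\dd u\lesssim\frac{D(Kt)}{t^q},
  \quad t\in(2,\infty).
\end{equation}
\end{proposition}

\begin{proof}
For necessity, repeat the step (iii)$\Rightarrow$(v) with
$\|k_a\|_{L^{\widetilde A}}$ in place of $\|k_a\|_{L^D}$ and with $\widetilde A$
in the integrands of \eqref{eq:subst}.

For sufficiency, let $a\in(0,1)$ and $t=D^{-1}(1/a)/(2K)$. By \eqref{eq:test}, it
is enough to bound $\int_0^1\widetilde A(tk_a)$ independently of $a$. The set where
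$tk_a\le1$ contributes at most $\widetilde A(1)$, which settles the case $t\le1$.
If $t>1$, then the substitution in \eqref{eq:subst}, the monotonicity of
$\widetilde A$ and \eqref{eq:red} give
\[
  \int_{\{tk_a>1\}}\widetilde A(tk_a)
  \le a\widetilde A(t)+qat^q\int_1^t\frac{\widetilde A(u)}{u^{q+1}}\dd u
  \lesssim at^q\int_1^{2t}\frac{\widetilde A(u)}{u^{q+1}}\dd u
  \lesssim aD(2Kt)=1.\qedhere
\]
\end{proof}

\subsection{Sobolev embeddings on John domains}

Let $\Omega\subset\R^n$ be a John domain and let $1\le m<n$. By
\cite[Theorem~6.1]{CPS}, r.i.\ spaces $Z$ and $Y$ satisfy
$W^mZ(\Omega)\embed Y(\Omega)$ if and only if
$H^1_{m/n}\colon Z(0,1)\to Y(0,1)$. Thus Theorem~A applies with $\alpha=m/n$,
$\beta=1$ and $q=n/(n-m)$, and $\widetilde B$ can be read off from \eqref{eq:D}.
We illustrate this with two cases known from \cite{Mus}.

\begin{example}
a) Let $M=L^{r,\infty}$ with $q<r<\infty$, and define $p$ by $1/p=1/r+m/n$. Then
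$\psi(a)\simeq a^{-1/p'}$, where $p'=p/(p-1)$, so we may take
$\widetilde B(t)=t^{p'}$. As $p'>q$, condition (vi) holds, and $L^p(\Omega)$ is the
largest Orlicz domain.

b) Let $M=\exp L^{1/\sigma}$ with $\sigma>0$, or $M=L^\infty$ and $\sigma=0$. Then
$\psi(a)\simeq a^{-1/q}\log^{-\sigma}(2/a)$, so we may take
$\widetilde B(t)=t^q\log^{\sigma q}t$ for large $t$. Here
$\widetilde B(t)/\widetilde B(Kt)\to K^{-q}$ for every $K\ge1$. Condition (vi)
fails, and every Orlicz domain can be enlarged.
\end{example}

\end{document}
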